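# Cotype and non-summing operators: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Botelho, Pellegrino and Rueda proved that if $\cot Y\ge p>q$ and every approximable operator from $X$ to $Y$ is $(q,r)$-summing, then the identity of $X$ is $(\frac{pq}{p-q},r)$-summing. Their proof rests on the Maurey–Pisier factorization theorem. We give a short proof from the definition of cotype, using one random walk and two convexity inequalities. It covers the endpoint $p=\cot Y$, exponents below $1$, and both scalar fields. The only results of functional analysis that we quote are the Hahn–Banach and Baire theorems.

## 1. Introduction

Throughout, $X$ and $Y$ are infinite-dimensional Banach spaces over $\mathbb R$ or $\mathbb C$, and $\mathcal A(X,Y)$ is the norm closure of the finite-rank operators. For $q,r>0$, an operator $u:X\to Y$ is *$(q,r)$-summing* if there is a constant $C$ such that every finite family in $X$ satisfies
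$$
\Big(\sum_j\|ux_j\|^q\Big)^{1/q}\le C\,\|(x_j)\|_{w,r},
\qquad\text{where }\ \|(x_j)\|_{w,r}=\sup_{f\in B_{X^*}}\Big(\sum_j|f(x_j)|^r\Big)^{1/r}.
$$
The least such $C$ is $\pi_{q,r}(u)$.

All random variables in this paper take finitely many values, and $\varepsilon_1,\varepsilon_2,\dots$ are independent uniform signs. Put
$$
\operatorname{Rad}(v_1,\dots,v_n)=\Big(\mathbb E\Big\|\sum_j\varepsilon_jv_j\Big\|^2\Big)^{1/2},
\qquad
w(v_1,\dots,v_n)=\max_{\eta_j=\pm1}\Big\|\sum_j\eta_jv_j\Big\|.
$$
Neither quantity increases when the vectors are multiplied by numbers in $[-1,1]$, because a convex function on a cube attains its maximum at a vertex. We refer to this as *contraction*.

The space $Y$ has *cotype* $s\in[2,\infty)$ if $(\sum\|v_j\|^s)^{1/s}\le C\operatorname{Rad}(v_1,\dots,v_n)$ for some $C$ and all finite families. The infimum of these $s$ is $\cot Y\in[2,\infty]$.

We prove the main theorem of Botelho, Pellegrino and Rueda and the existence theorem that they derive from it.

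**Theorem 1** ([BPR, Theorem 2.1]). *Let $2\le p<\infty$ and $\cot Y\ge p>q\ge r>0$. If every operator in $\mathcal A(X,Y)$ is $(q,r)$-summing, then $\mathrm{id}_X$ is $(\frac{pq}{p-q},r)$-summing.*

**Theorem 2** ([BPR, Theorem 2.5 and Corollary 2.6]). *Let $p,q,r>0$. If $\cot Y\ge p>q\ge r>\frac{2pq}{pq+2p-2q}$, then some operator in $\mathcal A(X,Y)$ is not $(q,r)$-summing. In particular, whenever $\cot Y>\max\{2,r\}$, some operator in $\mathcal A(X,Y)$ is not $(r,r)$-summing.*

### Previous work

The proof in [BPR], which is the simplest we know of, refines an argument of Lindenstrauss and Pełczyński [LP]. It starts by quoting the Maurey–Pisier factorization theorem ([MP]; [DJT, Chapter 14]). This says that for $2\le p\le\cot Y$ there are $c,C>0$ and, for every $n$, vectors $y_1,\dots,y_n\in Y$ such that
$$
c\|b\|_\infty\le\Big\|\sum_j b_jy_j\Big\|\le C\|b\|_p\qquad\text{for all scalars }b_1,\dots,b_n. \tag{MP}
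$$
Nearly all the difficulty lies in (MP). Its usual proofs regularize almost extremal families for the cotype inequality. They then use Ramsey's theorem and the Brunel–Sucheston construction to obtain an unconditional sequence in a limit space; see [M]. Related work on coincidence problems [BP, AS, CRS] also quotes the Maurey–Pisier theorem.

Part of that theory is contained in Theorem 1 itself. Suppose $\mathrm{id}_Y$ were $(q,1)$-summing with $1\le q<\cot Y$. Theorem 1 would make $\mathrm{id}_{c_0}$ a $(t,1)$-summing operator for a finite $t$, which the unit vectors rule out. So Theorem 1 implies the hard half of the Maurey–Pisier formula
$$
\cot Y=\inf\{q:\mathrm{id}_Y\text{ is }(q,1)\text{-summing}\}.
$$
Talagrand [T] proved a sharper form of this formula by concentration of measure; see also Junge [J].

### What is new

The contribution is the proof. First, random signs in the test operator make the lower estimate in (MP) unnecessary, and the vectors may depend on the coefficients. It therefore suffices to prove the following.

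**Proposition 3.** *Let $2\le p\le\cot Y$ with $p<\infty$, and let $a_1,\dots,a_n>0$. There are $y_1,\dots,y_n\in Y$ with $\|y_j\|=a_j$ and $w(y_1,\dots,y_n)\le7\|a\|_p$.*

Up to the constant, this is a consequence of (MP), and for $p=2$ it is due to Dvoretzky and Rogers [DR].

The second and main point is a direct proof of Proposition 3. We run a random walk until its expected norm first falls below a power of the time, and cut it into pieces of prescribed lengths. No Ramsey theory, limit space, concentration inequality or moment comparison is needed.

Section 2 replaces the argument printed in [BPR], and Sections 3–5 replace the theorems quoted there. We neither use nor reprove (MP).

Several ingredients are known. Test operators built from norming functionals appear in [BPR], and random block sums are used to compare cotype with summing norms in [T, J]. Lemma 5(i) is a form of the Giné–Zinn symmetrization and contraction inequality ([GZ]; see also [LT]). Lemma 6 is the Dvoretzky–Rogers lemma, with a standard determinant argument. We prove everything that we use.

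## 2. Proposition 3 implies Theorem 1

The sets $\mathcal A_k=\{u\in\mathcal A(X,Y):\pi_{q,r}(u)\le k\}$, $k\in\mathbb N$, are norm closed and cover $\mathcal A(X,Y)$. By Baire's theorem, some $\mathcal A_k$ contains a ball. Since $\|(u-v)x\|^q\le2^q(\|ux\|^q+\|vx\|^q)$, the function $\pi_{q,r}$ is bounded on $\mathcal A_k-\mathcal A_k$. Hence there is a constant $K$ with
$$
\pi_{q,r}(u)\le K\|u\|\qquad(u\in\mathcal A(X,Y)).
$$

Let $t=pq/(p-q)$, so that $1/q=1/p+1/t$. Given nonzero $x_1,\dots,x_n\in X$, put $A=\sum_j\|x_j\|^t$ and choose $f_j\in B_{X^*}$ with $f_j(x_j)=\|x_j\|$. Take $y_j$ from Proposition 3 with $a_j=\|x_j\|^{t/p}$, and define the random finite-rank operator
$$
ux=\sum_j\varepsilon_jf_j(x)\,y_j.
$$
Contraction, applied to the real and imaginary parts of the coefficients, gives $\|u\|\le14A^{1/p}$.

Changing the sign $\varepsilon_k$ moves $ux_k$ by a distance $2a_k\|x_k\|$. So $\|ux_k\|\ge a_k\|x_k\|=\|x_k\|^{t/q}$ with probability at least $1/2$. Therefore
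$$
\frac A2\le\mathbb E\sum_k\|ux_k\|^q\le\Big(14KA^{1/p}\,\|(x_j)\|_{w,r}\Big)^q.
$$
This says that $A^{1/t}\le14\cdot2^{1/q}K\,\|(x_j)\|_{w,r}$, as required. ∎

Proposition 3 and the definition of cotype involve only real scalars. In proving the proposition we therefore regard $Y$ as a real space.

## 3. A random walk

**Lemma 4.** *Let $2\le s<\cot Y$, and let $a_1,\dots,a_n>0$ satisfy $\sum_j a_j^s<1$. There are independent symmetric random vectors $S_1,\dots,S_n$ in $Y$ such that*
$$
\mathbb E\|S_j\|\ge a_j,\qquad
\mathbb E\Big\|\sum_jS_j\Big\|\le1,\qquad
\mathbb E|g(S_j)|\le\frac1n\quad(g\in B_{Y^*}).
$$

*Proof.* Define $\delta>0$ by $n\delta^s=1-\sum_j a_j^s$.

**The steps.** There are $N\ge1$ and unit vectors $z_1,\dots,z_N\in Y$ such that $\rho=\operatorname{Rad}(z_1,\dots,z_N)$ satisfies
$$
\rho\,\log_2(4N)\le\frac{\delta}{n}N^{1/s}. \tag{1}
$$
Suppose not, and take any family with $\|v_1\|\ge\dots\ge\|v_\ell\|>0$. Contraction and the failure of (1) for $(v_i/\|v_i\|)_{i\le N}$ give
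$$
\|v_N\|\le\frac n\delta\,N^{-1/s}\log_2(4N)\,\operatorname{Rad}(v_1,\dots,v_\ell)\qquad(N\le \ell).
$$
Summing $s'$-th powers shows that $Y$ has cotype $s'$ for every $s'>s$. This contradicts $s<\cot Y$.

**The walk.** Let $I_1,\dots,I_N$ be uniform on $\{1,\dots,N\}$, independent of each other and of the signs. Put
$$
W_k=\sum_{l\le k}\varepsilon_lz_{I_l},\qquad F(k)=\mathbb E\|W_k\|\qquad(1\le k\le N).
$$
Then $F(1)=1$, and $F$ is nondecreasing by Jensen's inequality.

Write $W_N=\sum_i c_iz_i$, where $c_i=\sum_{l:I_l=i}\varepsilon_l$. The law of $(c_i)$ is invariant under changes of sign of its coordinates, and $|c_i|\le M_i:=\#\{l:I_l=i\}$. So contraction gives $F(N)\le\rho\,\mathbb E\max_iM_i$. By Jensen's inequality,
$$
2^{\mathbb E\max_iM_i}\le\sum_i\mathbb E\,2^{M_i}=N(1+1/N)^N\le4N.
$$
Together with (1), this gives $F(N)\le\delta N^{1/s}$.

**The first crossing.** Let $m\in\{1,\dots,N\}$ be the least integer with $F(m)\le\delta m^{1/s}$, and put $L=\delta m^{1/s}$. Since $F(m)\ge1$, we have $m\delta^s\ge1$. The positive integers $k_j=\lceil ma_j^s\rceil$ therefore satisfy
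$$
\sum_jk_j<m\sum_ja_j^s+n\le m\Big(\sum_ja_j^s+n\delta^s\Big)=m.
$$
Let $S_1,\dots,S_n$ be independent, with $S_j$ distributed as $W_{k_j}/L$. Minimality of $m$ and monotonicity of $F$ give
$$
\mathbb E\|S_j\|=\frac{F(k_j)}L>\frac{\delta k_j^{1/s}}L\ge a_j,
\qquad
\mathbb E\Big\|\sum_jS_j\Big\|=\frac{F(\sum_jk_j)}L\le\frac{F(m)}L\le1.
$$
Finally, for $g\in B_{Y^*}$,
$$
\mathbb E\,g(W_k)^2=\frac kN\sum_ig(z_i)^2=\frac kN\,\mathbb E\,g\Big(\sum_i\varepsilon_iz_i\Big)^2\le\frac kN\rho^2.
$$
Using $k_j\le m\le N$, $s\ge2$ and (1), we obtain
$$
\mathbb E|g(S_j)|\le\Big(\frac mN\Big)^{1/2}\frac\rho L
\le\Big(\frac mN\Big)^{1/s}\frac\rho L
=\frac{\rho}{\delta N^{1/s}}\le\frac1n.\qquad∎
$$

## 4. Two convexity inequalities

**Lemma 5.** *Let $S_1,\dots,S_n$ be independent symmetric random vectors in $Y$.*

*(i) We have*
$$
\mathbb E\,w(S_1,\dots,S_n)\le2\,\mathbb E\Big\|\sum_jS_j\Big\|+\sum_j\sup_{g\in B_{Y^*}}\mathbb E|g(S_j)|.
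$$

*(ii) If $\mathbb E\|S_j\|\ge a_j>0$ for every $j$, then there are $y_j\in Y$ with $\|y_j\|=a_j$ and*
$$
w(y_1,\dots,y_n)\le2\,\mathbb E\,w(S_1,\dots,S_n).
$$

*Proof.* In both parts we change one variable at a time.

(i) For a nonempty finite set $V\subset Y$, let $\Phi(z)=\max_{v\in V}\|v+z\|$. Let $g\in B_{Y^*}$ norm an element of $V$ of largest norm. Then $\Phi(-2z)\ge\Phi(0)-2g(z)$, so convexity gives
$$
\Phi(z)\le\frac{\Phi(2z)+\Phi(0)}2\le\frac{\Phi(2z)+\Phi(-2z)}2+|g(z)|.
$$
The right side is even in $z$, so it also bounds $\Phi(-z)$. Thus every symmetric random vector $S$ satisfies
$$
\mathbb E\max\{\Phi(S),\Phi(-S)\}\le\mathbb E\,\Phi(2S)+\mathbb E|g(S)|. \tag{2}
$$

Now set
$$
H_j=\mathbb E\max_{\eta_i=\pm1}\Big\|\sum_{i\le j}\eta_iS_i+2\sum_{i>j}S_i\Big\|\qquad(0\le j\le n).
$$
For $j\ge1$, condition on $(S_i)_{i\ne j}$ and apply (2) with $S=S_j$ and
$$
V=\Big\{\sum_{i<j}\eta_iS_i+2\sum_{i>j}S_i:\ \eta_i=\pm1\Big\}.
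$$
This gives $H_j\le H_{j-1}+\sup_{g\in B_{Y^*}}\mathbb E|g(S_j)|$. Summing over $j$ proves (i).

(ii) Let $\varphi:Y\to\mathbb R$ be even and convex, and let $\mathbb E\|S\|\ge a>0$. We claim that
$$
\varphi(y)\le\mathbb E\,\varphi(2S)\quad\text{for some }y\text{ with }\|y\|=a. \tag{3}
$$
Subtracting a constant, assume that $\varphi(0)=0$, so that $\varphi\ge0$. Let $y$ minimize $\varphi$ among the finitely many points $av/\|v\|$, where $v$ is a nonzero value of $2S$. Every value $v$ of $2S$ satisfies
$$
\varphi(v)\ge\Big(\frac{\|v\|}a-1\Big)\varphi(y).
$$
Indeed, if $\|v\|\le a$, the right side is nonpositive. Otherwise convexity gives $\varphi(y)\le\varphi(av/\|v\|)\le(a/\|v\|)\varphi(v)$. Taking expectations proves (3).

Choose $y_1,\dots,y_n$ successively by applying (3) to $S_j$, $a_j$ and the even convex function
$$
\varphi_j(z)=\mathbb E\,w(y_1,\dots,y_{j-1},z,2S_{j+1},\dots,2S_n).
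$$
By independence, each replacement of $2S_j$ by $y_j$ does not increase the expected value of $w$. Hence $w(y_1,\dots,y_n)\le\mathbb E\,w(2S_1,\dots,2S_n)$. ∎

**Proof of Proposition 3 for $p>2$.** Scale so that $\|a\|_p=6/7$. By continuity there is $s\in(2,p)$ with $\sum_ja_j^s<1$. Then $s<\cot Y$, even when $p=\cot Y$. Lemmas 4 and 5 give vectors with $\|y_j\|=a_j$ and
$$
w(y_1,\dots,y_n)\le2(2+1)=7\|a\|_p.\qquad∎
$$

## 5. The case $p=2$, and Theorem 2

**Lemma 6** (Dvoretzky–Rogers). *For each $n$, every infinite-dimensional normed space contains $v_1,\dots,v_n$ with $\|v_j\|\ge\frac12$ and $\|\sum_jb_jv_j\|\le\|b\|_2$ for all $b\in\mathbb R^n$.*

*Proof.* Fix a real subspace $E$ of dimension $2n$ and a basis of $E$. Among the real-linear maps $T:\ell_2^{2n}\to E$ of norm at most $1$, choose one maximizing $|\det T|$. It is invertible.

Let $P$ be the orthogonal projection onto any $n$-dimensional subspace $H$ of $\ell_2^{2n}$, and put $c=\|T|_H\|>0$. The map $T'=2^{-1/2}\,T(c^{-1}P+I-P)$ satisfies
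$$
\|T'x\|\le2^{-1/2}\big(\|Px\|_2+\|x-Px\|_2\big)\le\|x\|_2,
\qquad \det T'=(2c)^{-n}\det T.
$$
Maximality gives $c\ge\frac12$. We can therefore choose orthonormal $e_1,\dots,e_n$ successively with $\|Te_j\|\ge\frac12$. Take $v_j=Te_j$. ∎

**Proof of Proposition 3 for $p=2$.** Take $v_j\in Y$ from Lemma 6 and put $y_j=a_jv_j/\|v_j\|$. Then $w(y_1,\dots,y_n)\le2\|a\|_2$. ∎

This completes the proof of Theorem 1.

**Proof of Theorem 2.** With $1/t=1/q-1/p>0$, the lower bound on $r$ reads $1/r<1/2+1/t$. Since $r\le q$, it forces $p>2$. Suppose that every operator in $\mathcal A(X,Y)$ is $(q,r)$-summing. By Theorem 1, $\mathrm{id}_X$ is $(t,r)$-summing.

Take $v_1,\dots,v_n\in X$ from Lemma 6. Treating the real and imaginary parts of a functional separately gives $\|(v_j)\|_{w,2}\le\sqrt2$. Comparing $\ell_r^n$ with $\ell_2^n$, we get
$$
\tfrac12\,n^{1/t}\le\sqrt2\,\pi_{t,r}(\mathrm{id}_X)\,n^{\max\{0,\,1/r-1/2\}}\qquad\text{for every }n.
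$$
This is impossible, because $1/t>\max\{0,1/r-1/2\}$.

If $p=\infty$ is allowed, with the hypothesis read as a limit, then the strict inequalities also hold for a large finite $p$, and the same proof applies. For the last assertion, take $q=r$ and any finite $p$ with $\max\{2,r\}<p\le\cot Y$. ∎

## References

[AS] G. Araújo and J. Santos, *On the Maurey–Pisier and Dvoretzky–Rogers theorems*, arXiv:1811.09183.

[BP] G. Botelho and D. Pellegrino, *Absolutely summing linear operators into spaces with no finite cotype*, arXiv:0801.2051.

[BPR] G. Botelho, D. Pellegrino and P. Rueda, *Cotype and absolutely summing linear operators*, Math. Z. 267 (2011), 1–7. Numbering follows arXiv:0903.0583.

[CRS] L. M. Castaño-Marín, G. Ribeiro and D. Serrano-Rodríguez, *Optimality in a multilinear extension of Kwapień's theorem*, arXiv:2608.29443.

[DJT] J. Diestel, H. Jarchow and A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.

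[DR] A. Dvoretzky and C. A. Rogers, *Absolute and unconditional convergence in normed linear spaces*, Proc. Nat. Acad. Sci. USA 36 (1950), 192–197.

[GZ] E. Giné and J. Zinn, *Some limit theorems for empirical processes*, Ann. Probab. 12 (1984), 929–989.

[J] M. Junge, *On cotype and summing properties in Banach spaces*, Illinois J. Math. 46 (2002), 331–356.

[LP] J. Lindenstrauss and A. Pełczyński, *Absolutely summing operators in $\mathcal L_p$-spaces and their applications*, Studia Math. 29 (1968), 275–326.

[LT] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[M] B. Maurey, *Type, cotype and K-convexity*, in: Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003.

[MP] B. Maurey and G. Pisier, *Séries de variables aléatoires vectorielles indépendantes et propriétés géométriques des espaces de Banach*, Studia Math. 58 (1976), 45–90.

[T] M. Talagrand, *Cotype and $(q,1)$-summing norm in a Banach space*, Invent. Math. 110 (1992), 545–556.
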